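\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}

\newcommand{\ket}[1]{\lvert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \rvert}
\newcommand{\JO}{J_{\mathrm{O}}}
\newcommand{\JE}{J_{\mathrm{E}}}
\newcommand{\JB}{J_{\mathrm{B}}}
\newcommand{\JM}{J_{\mathrm{M}}}
\newcommand{\tH}{\theta_{\mathrm{H}}}
\newcommand{\tO}{\theta_{\mathrm{O}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\mse}{mse}

\begin{document}

\title{Probing the qudit depolarizing channel with multipartite entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study identification of the $d$-dimensional depolarizing channel by arbitrarily many probes in an arbitrary joint state, judged by quantum Fisher information per channel use. We prove that probes entangled only with each other can asymptotically match the best ancilla-assisted scheme if and only if the channel's error entropy $H$ is at most $\ln d$, the hashing threshold. With $r$ noisy ancillas per probe, each of quantum capacity $Q$, the threshold moves to $H=\ln d+rQ$. In the other direction, when the depolarizing probability is at least $1/2$, no entangled state of any number of ancilla-free probes improves on unentangled probes. The constant $1/2$ is the best that holds in all dimensions. For qubits we find the exact range in which unentangled probes are optimal, and an adjoining range in which Bell pairs are optimal among all multipartite states.
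\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The strength of a quantum noise process is learned by exposing prepared systems, or probes, to it and then measuring them. The precision depends on how the probes are prepared. They may be unentangled, entangled with an ancilla that bypasses the noise, or entangled with one another. The last choice is attractive because nothing has to be protected from the noise. It is also the hardest to analyze, because the optimization runs over states of unboundedly many systems.

We treat this problem for the qudit depolarizing channel $\Gamma_\theta$, which has depolarizing probability $1-\theta$. Our starting point is the work of Frey, Collins and Gerlach~\cite{frey11}, which builds on that of Fujiwara~\cite{fujiwara01} and Sasaki {\it et al.}~\cite{sasaki02}. They calculate the quantum Fisher information per channel use for unentangled probes (scheme O), probes maximally entangled with an ancilla (scheme E), and maximally entangled probe pairs (scheme B):
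\begin{equation}
\JO=\frac{1}{(1-\theta)\left(\theta+\frac{1}{d-1}\right)},\qquad
\JE=\frac{1}{(1-\theta)\left(\theta+\frac{1}{d^2-1}\right)},\qquad
\JB=\frac{2\theta^2}{(1-\theta^2)\left(\theta^2+\frac{1}{d^2-1}\right)}.
\end{equation}
They find that scheme E is the best of the three, but that it can lose its advantage when the ancilla depolarizes. Both Refs.~\cite{frey11} and~\cite{sasaki02} leave multipartite probes as an open problem.

It is known that no scheme exceeds $\JE$ per channel use~\cite{fujiwara03,ji08}, even an adaptive one~\cite{pirandola17}. Less is known when the ancilla is absent or limited. For two qubit probes the optimum changes from scheme O to scheme B at $\theta=1/\sqrt3$~\cite{fujiwara01}. Multipartite probes have been studied to leading order in weak noise~\cite{boixo08} and for particular families of states~\cite{collins15,fraisse16}, and repeated passage of one or two probes is treated in Ref.~\cite{mehmood26}. Closest to our question, Mondal, Ghosh and Sen~\cite{mondal25} analyze two qudit probes in detail. They also find unentangled probes optimal for many parties when the depolarization is sufficiently strong and, numerically for a few qubits, when it is moderate. Naikoo~\cite{naikoo26} characterizes the smallest ancilla that is optimal for a single channel use. Related work estimates Pauli noise from the syndromes of a code~\cite{wagner21} and bounds the cost of learning a general Pauli channel with few ancillas~\cite{chen22}.

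Our results hold at fixed $\theta$ and cover all numbers of probes. Let $\JM(\theta)$ be the supremum of the information per channel use over all $n$ and all states of $n$ probes, with no ancilla. Let
\begin{equation}
H(\theta)=-\left(\theta+\frac{1-\theta}{d^2}\right)\ln\left(\theta+\frac{1-\theta}{d^2}\right)
-(d^2-1)\frac{1-\theta}{d^2}\ln\frac{1-\theta}{d^2}
\end{equation}
be the entropy of the channel's errors. It decreases strictly from $2\ln d$ to $0$, and the hashing threshold $\tH$~\cite{bennett96} is defined by $H(\tH)=\ln d$. For qubits $\tH\approx0.7476$. We prove for every $d\geqslant2$ and $0<\theta<1$ that
\begin{align}
\JM(\theta)&=\JE(\theta)\quad\text{if and only if}\quad\theta\geqslant\tH,
\label{eq:main1}\\
\JM(\theta)&=\JO(\theta)\quad\text{if}\quad\theta\leqslant\tO,
\label{eq:main2}
\end{align}
where $\tO>1/2$ is the positive root of $\theta^2=(1-\theta)\bigl[\theta+\frac{1}{d(d+1)}\bigr]$. For qubits we prove further that
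\begin{equation}
\JM(\theta)=\begin{cases}
\JO(\theta), & 0<\theta\leqslant1/\sqrt3,\\
\JB(\theta), & 1/\sqrt3\leqslant\theta\leqslant3/5 .
\end{cases}
\label{eq:main3}
\end{equation}
Finally, suppose the $n$ probes come with at most $rn$ ancillas, each of which passes through a known finite-dimensional channel $\cN$ with quantum capacity $Q(\cN)$. The corresponding supremum $\JM(\theta;r,\cN)$, per use of $\Gamma_\theta$, satisfies
\begin{subequations}
\label{eq:main4}
\begin{align}
\JM(\theta;r,\cN)&=\JE(\theta)\quad\text{if}\quad H(\theta)<\ln d+rQ(\cN),
\label{eq:main4a}\\
\JM(\theta;r,\cN)&<\JE(\theta)\quad\text{if}\quad H(\theta)>\ln d+rQ(\cN).
\label{eq:main4b}
\end{align}
\end{subequations}
The schemes that attain $\JE$ adapt the random coding ideas of Refs.~\cite{bennett96,hausladen96}. Most of the work lies in the upper bounds, which must hold for every probe state.

Section~\ref{sec:prelim} derives two expressions for the information in $n$ probes. Section~\ref{sec:achieve} uses the first to construct probes that attain $\JE$. Section~\ref{sec:converse} uses the second to prove the matching converse, and Sec.~\ref{sec:strong} uses it to prove Eqs.~\eqref{eq:main2} and~\eqref{eq:main3}. Measurements are discussed in Sec.~\ref{sec:meas}, and Sec.~\ref{sec:summary} reviews what is settled and what is not.

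\section{Preliminaries}
\label{sec:prelim}

Let $\tau(A)=(\Tr A)I/d$. The depolarizing channel is $\Gamma_\theta=\theta\,\id+(1-\theta)\tau$. We take $0<\theta<1$ throughout, so that $\Gamma_\theta$ is an invertible, self-adjoint linear map. Let $\sigma$ be any state of $n$ probes and a finite-dimensional ancilla, which may be trivial. Ancilla noise commutes with the noise on the probes, so we absorb it into $\sigma$. Each probe passes once through the channel, giving $\rho_\theta=(\Gamma_\theta^{\otimes n}\otimes\id)(\sigma)$. The score operator is a Hermitian solution $L$ of $L\rho_\theta+\rho_\theta L=2\partial_\theta\rho_\theta$, and the quantum Fisher information is
\begin{equation}
J=\Tr(\rho_\theta L^2)=\Tr(L\,\partial_\theta\rho_\theta).
\label{eq:J}
\end{equation}
Every unbiased estimator of $\theta$ has mean squared error at least $1/J$~\cite{braunstein94}. Entropies and capacities are in nats.

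Let $W_a$, $a\in\mathbb{Z}_d^2$, be the Weyl (generalized Pauli) unitaries. They satisfy $W_0=I$, $\Tr W_a=0$ for $a\neq0$, and $W_aW_b=W_{a+b}$ up to a phase. Conjugation by a uniformly random $W_a$ implements $\tau$. Hence $\Gamma_\theta$ applies each error $W_a$, $a\neq0$, with probability $(1-\theta)/d^2$, and this error distribution has entropy $H(\theta)$. For $n$ probes,
\begin{equation}
\rho_\theta=\sum_a p_\theta(a)\,\sigma_a,\qquad \sigma_a=W_a\sigma W_a^\dagger,
\end{equation}
where $a=(a_1,\dots,a_n)$ and $p_\theta$ is the product distribution. The number $|a|$ of nonzero entries is binomial with mean $n(1-d^{-2})(1-\theta)$. The classical score $s(a)=\partial_\theta\ln p_\theta(a)$ is a sum of $n$ independent, bounded terms with mean zero and variance $\JE$. Thus $\E s^2=n\JE$ and $\E s^4=O(n^2)$.

Expanding the square shows, for any Hermitian $M$, that
\begin{equation}
\sum_a p_\theta(a)\Tr\bigl[\sigma_a(M-s(a))^2\bigr]=n\JE-J+\Tr\bigl[\rho_\theta(M-L)^2\bigr].
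\end{equation}
The choice $M=L$ gives the known bound $J\leqslant n\JE$. Now let $\{\Pi_y\}$ be a measurement and $\hat s(y)$ any real function of its outcome. With $M=\sum_y\hat s(y)\Pi_y$ we have $M^2\leqslant\sum_y\hat s(y)^2\Pi_y$, so
\begin{equation}
0\leqslant n\JE-J\leqslant\E(\hat s-s)^2 .
\label{eq:mmse}
\end{equation}

Our second expression is an operator version of the Efron-Stein decomposition~\cite{efron81}. By a \emph{form} we mean a map $F(A,B)$ from pairs of operators to operators, antilinear in $A$ and linear in $B$. It is \emph{positive} if $\sum_{k,l}\bra{u_k}F(A_k,A_l)\ket{u_l}\geqslant0$ for all finite families of operators $A_k$ and vectors $u_k$. Equivalently, the block matrix $[F(A_k,A_l)]$ is positive semi-definite when the $A_k$ are a basis. Tensor products of forms are defined factor by factor, so tensor products of positive forms are positive. With $A_\circ=A-\tau(A)$, define
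\begin{equation}
P_0(A,B)=A^\dagger B,\quad
G(A,B)=A_\circ^\dagger B_\circ,\quad
G'(A,B)=B_\circ A_\circ^\dagger,\quad
T(A,B)=\tau(A_\circ^\dagger B_\circ).
\end{equation}
The forms $P_0$, $G$ and $T$ are positive. Splitting $A$ and $B$ into scalar and traceless parts gives
\begin{equation}
\Gamma_\theta\bigl[(\Gamma_\theta^{-1}A)^\dagger(\Gamma_\theta^{-1}B)\bigr]=(P_0+V_\theta)(A,B),
\qquad V_\theta=\frac{1-\theta}{\theta^2}\,(\theta G+T).
\label{eq:V}
\end{equation}
Put $\beta=(1-\theta)/\theta^2$ and $\gamma=1+(d^2-1)\theta$. Then $V_\theta=P_1+P_2+P_3$, where
\begin{equation}
P_1=\frac{\beta\gamma\,G}{d^2-1}=\frac{G}{\theta^2\JE},\qquad
P_2=\frac{\beta}{2d}\left(dT+G'-\frac{G}{d+1}\right),\qquad
P_3=\frac{\beta}{2d}\left(dT-G'-\frac{G}{d-1}\right).
\label{eq:P}
\end{equation}
Appendix~\ref{app:pos} shows that $P_2$ and $P_3$ are positive, and that $P_3=0$ for $d=2$.

Let $X=(\Gamma_\theta^{\otimes n}\otimes\id)(L)$. For a form $F$ on the probes write $\langle F\rangle=\Tr[\sigma\,(F\otimes P_0)(X,X)]$, where the last factor is $A^\dagger B$ on the ancilla. For $U\subseteq\{1,\dots,n\}$, let $c_U\geqslant0$ be this quantity for the product form with $V_\theta$ on the probes in $U$ and $P_0$ on the others. Let $X_i=X-\tau_i(X)$, where $\tau_i$ acts on probe $i$, and let $b_i=\theta^{-1}\Tr(\sigma X_i)$. By Eq.~\eqref{eq:V} and the identity $\partial_\theta\Gamma_\theta=\theta^{-1}(\id-\tau)\Gamma_\theta$, the two expressions in Eq.~\eqref{eq:J} become
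\begin{equation}
J=\bigl\langle(P_0+V_\theta)^{\otimes n}\bigr\rangle=\sum_U c_U
\qquad\text{and}\qquad J=\sum_{i=1}^n b_i .
\label{eq:two}
\end{equation}
If $P_1^{(i)}$ denotes the product form with $P_1$ on probe $i$ and $P_0$ elsewhere, then also
\begin{equation}
c_{\{i\}}\geqslant\bigl\langle P_1^{(i)}\bigr\rangle=\frac{\Tr(\sigma X_i^2)}{\theta^2\JE}\geqslant\frac{b_i^2}{\JE}.
\label{eq:one}
\end{equation}

\section{Probing with multipartite entanglement}
\label{sec:achieve}

This section proves Eq.~\eqref{eq:main4a} and the ``if'' part of Eq.~\eqref{eq:main1}. We first show that it is enough to identify the error $a$. Suppose a measurement returns a guess $\hat a$ that is wrong with probability $p_e$. Let $\hat s$ be $s(\hat a)$ clipped to the interval $[-\ell,\ell]$. Clipping moves $s$ by at most $s^2/(4\ell)$, so
\[
\sqrt{\E(\hat s-s)^2}\leqslant\frac{\sqrt{\E s^4}}{4\ell}+2\ell\sqrt{p_e}.
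\]
Minimizing over $\ell$ and using Eq.~\eqref{eq:mmse}, we obtain
\begin{equation}
n\JE-J\leqslant2\sqrt{p_e\E s^4}=O(n\sqrt{p_e}).
\label{eq:pe}
\end{equation}

Take a noiseless ancilla of dimension $N=\lfloor e^{nR}\rfloor$, where $R\geqslant0$ and $H(\theta)<\ln d+R$. The case $R=0$ has no ancilla. Choose $0<\theta'<\theta$ with $H(\theta')<\ln d+R$, and let
\begin{equation}
\cB=\{a:\ |a|\leqslant n(1-d^{-2})(1-\theta')\}.
\end{equation}
Each $a\in\cB$ has $p_{\theta'}(a)\geqslant e^{-nH(\theta')}$, so $|\cB|\leqslant e^{nH(\theta')}$. By Hoeffding's inequality, an error drawn from $p_\theta$ lies outside $\cB$ with probability at most $e^{-n(\theta-\theta')^2}$.

For a pure input $\ket\psi$, apply the square-root measurement~\cite{hausladen96} for the vectors $W_a\ket\psi$, $a\in\cB$. If $\Lambda$ is their Gram matrix, this measurement identifies $a\in\cB$ with probability $[(\Lambda^{1/2})_{aa}]^2$. Since $\sqrt x\geqslant(3x-x^2)/2$ for $x\geqslant0$,
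\begin{equation}
(\Lambda^{1/2})_{aa}\geqslant1-\frac{\delta_a}{2},\qquad
\delta_a=\sum_{b\in\cB,\,b\neq a}\bigl|\bra\psi W_b^\dagger W_a\ket\psi\bigr|^2 .
\end{equation}
The probability of misidentifying $a$ is therefore at most $\delta_a$.

For a Haar-random $\ket\psi$ in dimension $D=d^nN$ and a traceless unitary $W$, the mean of $|\bra\psi W\ket\psi|^2$ is $1/(D+1)$. So each $\delta_a$ has mean at most $|\cB|/D$. Average $\delta_a$ over the errors of a given weight $|a|$, and add these at most $n+1$ averages. For some $\ket\psi$ the sum is at most $(n+1)|\cB|/D$. Because $p_\theta(a)$ depends only on $|a|$, this one state satisfies
\begin{equation}
p_e\leqslant e^{-n(\theta-\theta')^2}+\frac{(n+1)\,e^{nH(\theta')}}{d^nN}
\qquad\text{for every }\theta>\theta'.
\label{eq:exp}
\end{equation}
By Eq.~\eqref{eq:pe}, $n\JE-J$ is exponentially small in $n$. In particular, for $\theta>\tH$ the total information lost by omitting all $n$ ancillas tends to zero.

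\underline{Noisy ancillas}: We use the quantum capacity theorem~\cite{devetak05,kretschmann04} in the following form. Apply $\cN^{\otimes m}$ to part of any state, and let $I_c$ be the entropy of the $m$ outputs minus the entropy of the whole resulting state. Then $Q(\cN)$ is the supremum of $I_c/m$ over $m$ and over states. Moreover, if $0\leqslant R'<Q(\cN)$, a system of dimension $\lfloor e^{mR'}\rfloor$ can be encoded into $m$ uses of $\cN$ and recovered with an error that tends to zero in diamond norm.

Suppose $H(\theta)<\ln d+rQ(\cN)$. If $rQ(\cN)=0$, take $R=0$ above. Otherwise take $0\leqslant R<rQ(\cN)$ with $H(\theta)<\ln d+R$, encode the $N$-dimensional ancilla into $\lfloor rn\rfloor$ noisy ancillas, and decode it before measuring. This adds $o(1)$ to $p_e$. Equation~\eqref{eq:pe} then gives $J/n\to\JE$, which proves Eq.~\eqref{eq:main4a}.

\underline{The threshold itself}: Appendix~\ref{app:cap} shows that $Q(\Gamma_{\tH})>0$. At $\theta=\tH$, fix $r>0$ and let $m=\lfloor rn\rfloor$ additional probes serve as the noisy ancillas of $n$ probes. The construction above estimates the score of those $n$ probes with root mean squared error $o(\sqrt n)$. The score of the additional probes has root mean square $\sqrt{m\JE}$, and we estimate it by zero. Equation~\eqref{eq:mmse}, applied to all $n+m$ probes, gives $(n+m)\JE-J\leqslant m\JE+o(n)$. Hence $\JM(\tH)\geqslant\JE(\tH)/(1+r)$ for every $r>0$, so $\JM(\tH)=\JE(\tH)$.

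\section{Probing below the hashing threshold}
\label{sec:converse}

When $H(\theta)$ is too large, the output cannot hold enough information to identify $a$. This does not by itself limit $J$, because estimating $\theta$ requires only the single number $|a|$. We show that a probe state with $J$ close to $n\JE$ must nevertheless reveal almost every $a_i$ when the noise is slightly weaker. The conclusion is that, for every $n$, every $\sigma$ and every $\eta$ with $\theta<\eta<1$,
\begin{equation}
1-\frac{J}{n\JE}\;\geqslant\;\frac{\eta-\theta}{d^2-1}
\left[H(\eta)-\ln d-\frac{I_c}{n}\right]_+^2 .
\label{eq:conv}
\end{equation}
Here $J$ and $\JE$ are evaluated at $\theta$, $[x]_+=\max(x,0)$, and $I_c=S(\sigma_{\rm anc})-S(\sigma)$, where $S$ is the von Neumann entropy and $\sigma_{\rm anc}$ is the ancilla's reduced state.

With at most $rn$ noisy ancillas, $I_c\leqslant rnQ(\cN)$. If $H(\theta)>\ln d+rQ(\cN)$, then for $\eta$ close to $\theta$ the right side of Eq.~\eqref{eq:conv} exceeds a positive constant independent of $n$ and $\sigma$. So Eq.~\eqref{eq:conv} implies Eq.~\eqref{eq:main4b} and, with $r=0$, the ``only if'' part of Eq.~\eqref{eq:main1}.

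To prove Eq.~\eqref{eq:conv}, we first divide the deficit $n\JE-J$ among the probes. By Eq.~\eqref{eq:two},
\begin{equation}
n\JE-J=c_\emptyset+\sum_i\bigl(\JE-2b_i+c_{\{i\}}\bigr)+\sum_{|U|\geqslant2}c_U ,
\end{equation}
and by Eq.~\eqref{eq:one} every term on the right is nonnegative. Define
\begin{equation}
u=\frac{\theta(1-\eta)}{\eta(1-\theta)}\in(0,1),\qquad
\Delta_i=\JE-2b_i+\sum_{U\ni i}u^{|U|-1}c_U .
\end{equation}
Since $ku^{k-1}\leqslant1+u+\dots+u^{k-1}\leqslant1/(1-u)$,
\begin{equation}
\sum_i\Delta_i\leqslant\frac{n\JE-J}{1-u}.
\label{eq:share}
\end{equation}

Next we show that, when $\Delta_i$ is small, an error on probe $i$ can be detected. Fix $i$. Let $\omega$ be the result of applying $\Gamma_\eta$ to every probe of $\sigma$ except the $i$th. Let $Y$ be the result of applying $\Gamma_\eta^{-1}$ to $X_i/\theta$ on those same probes. Then $Y$ is Hermitian, $\Tr(\omega Y)=b_i$, and $\tau_i(Y)=0$. The form
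\[
uV_\theta-V_\eta=\frac{1-\eta}{\eta}\left(\frac1\theta-\frac1\eta\right)T
\]
is positive. Writing the factor for probe $i$ first, and using Eq.~\eqref{eq:V} with $\eta$ in place of $\theta$, we find
\begin{align}
\sum_{U\ni i}u^{|U|-1}c_U
&=\bigl\langle V_\theta\otimes(P_0+uV_\theta)^{\otimes(n-1)}\bigr\rangle
\geqslant\bigl\langle V_\theta\otimes(P_0+V_\eta)^{\otimes(n-1)}\bigr\rangle\nonumber\\
&=(1-\theta)\bigl\{\theta\Tr(\omega Y^2)+\Tr[\tau_i(\omega)Y^2]\bigr\}.
\label{eq:Y}
\end{align}

Put $q=d^{-2}$. Then $\tau_i(\omega)=q\omega+(1-q)\omega'$, where $\omega'$ is $\omega$ after a uniformly random nonzero error on probe $i$. Let $\mu$ and $\mu'$ be the distributions of the outcome $x$ when $Y$ is measured in $\omega$ and in $\omega'$. Their means are $b_i$ and $-b_i/(d^2-1)$. With $x_0=\JE$ and $x_1=-\JE/(d^2-1)$, Eq.~\eqref{eq:Y} gives
\begin{equation}
\Delta_i\geqslant(1-\theta)\bigl[(\theta+q)\E_\mu(x-x_0)^2+(1-q)\E_{\mu'}(x-x_1)^2\bigr].
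\label{eq:squares}
\end{equation}
Indeed, on expanding the squares, the constant terms sum to $\JE$, the linear terms to $-2b_i$, and the quadratic terms to the last line of Eq.~\eqref{eq:Y}.

Let $f_i=\sum_x\sqrt{\mu(x)\mu'(x)}$. Using $x_0-x_1\leqslant|x-x_0|+|x-x_1|$, the Cauchy-Schwarz inequality twice, and Eq.~\eqref{eq:squares}, we have
\[
(x_0-x_1)^2f_i^2\leqslant\Bigl[\sqrt{\E_\mu(x-x_0)^2}+\sqrt{\E_{\mu'}(x-x_1)^2}\Bigr]^2
\leqslant\frac{\Delta_i}{1-\theta}\left(\frac1{\theta+q}+\frac1{1-q}\right).
\]
Because $x_0-x_1=\JE/(1-q)$, this becomes
\begin{equation}
f_i^2\leqslant\frac{(1+\theta)\Delta_i}{\JE}\,\frac{(1-q)\theta+q}{\theta+q}
\leqslant\frac{(1+\theta)\Delta_i}{\JE}.
\label{eq:f}
\end{equation}

The last step is an entropy count of the kind used for dense coding~\cite{horodecki01}. Draw $a$ from $p_\eta$, and let $Z$ be the probe-ancilla system in the state $\sigma_a$. Subadditivity gives $S(\rho_\eta)\leqslant n\ln d+S(\sigma_{\rm anc})$. Together with strong subadditivity, this yields
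\begin{equation}
nH(\eta)-n\ln d-I_c\leqslant nH(\eta)+S(\sigma)-S(\rho_\eta)=S(a|Z)\leqslant\sum_iS(a_i|Z).
\label{eq:ssa}
\end{equation}
Given $a_i$, the state of $Z$ is $W_{a_i}\omega W_{a_i}^\dagger$. Apply an independent, uniformly random $W_v$ to probe $i$, and call the resulting system $Z'$. Then $a_i+v$ is uniform, and
\begin{align*}
S(a_i|Z)=S(a_i+v|Z'v)\leqslant S(a_i+v|Z')
&=2\ln d+S(\omega)-S(\tau_i(\omega))\\
&=2\ln d-S(\omega\Vert\tau_i(\omega)).
\end{align*}
The relative entropy $S(\cdot\Vert\cdot)$ cannot increase when $Y$ is measured. Since $\ln(1+y)\leqslant\sqrt y$, it follows that
\begin{equation}
S(a_i|Z)\leqslant\sum_{x:\,\mu(x)>0}\mu(x)\ln\left[1+(d^2-1)\frac{\mu'(x)}{\mu(x)}\right]
\leqslant\sqrt{d^2-1}\,f_i .
\label{eq:ent}
\end{equation}
Equations~\eqref{eq:ssa}, \eqref{eq:ent}, \eqref{eq:f} and~\eqref{eq:share} now give
\[
\left[H(\eta)-\ln d-\frac{I_c}{n}\right]_+^2\leqslant\frac{d^2-1}{n}\sum_if_i^2
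\leqslant(d^2-1)\,\frac{1+\theta}{1-u}\left(1-\frac{J}{n\JE}\right).
\]
Finally $(1+\theta)/(1-u)=\eta(1-\theta^2)/(\eta-\theta)\leqslant1/(\eta-\theta)$, and Eq.~\eqref{eq:conv} is proved.

\underline{Ancilla cost}: A noiseless qudit has $Q=\ln d$. By Eq.~\eqref{eq:main4}, the infimum number of such ancillas per probe needed to attain $\JE$ is $[H(\theta)/\ln d-1]_+$. This is always less than the one ancilla per probe of scheme E. A depolarizing ancilla has $Q(\Gamma_\eta)\geqslant\ln d-H(\eta)$. So one such ancilla per probe, the resource considered in Ref.~\cite{frey11}, costs no information per use in the limit whenever $H(\theta)+H(\eta)<2\ln d$. More generally, for $\theta<\tH$, some finite number of ancillas per probe attains $\JE$ if and only if $Q(\cN)>0$.

\section{Probing a strongly depolarizing channel}
\label{sec:strong}

We now assume that there is no ancilla and prove Eqs.~\eqref{eq:main2} and~\eqref{eq:main3}. Schemes O and B attain the stated values, so only upper bounds are needed. We write $J$ as a sum of nonnegative terms and exploit a linear identity among them. The method is modeled on the linear programming bounds for quantum weight enumerators~\cite{shor97,rains99}.

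For a word $w\in\{0,1,2,3\}^n$, let $e_w=\langle P_{w_1}\otimes\dots\otimes P_{w_n}\rangle\geqslant0$. By Eq.~\eqref{eq:two}, $J=\sum_we_w$. For a given word, let $j$ count the letters $1$, let $k$ count the letters $2$ and $3$ together, and let $l$ count the letters $3$.

Call a form symmetric or antisymmetric if it is so under the exchange of Hermitian arguments. The form $T$ is symmetric. The antisymmetric parts of $P_0$, $G$ and $G'$ are $\frac12[A,B]$, $\frac12[A,B]$ and $-\frac12[A,B]$. Put $\epsilon=d/\gamma$. By Eq.~\eqref{eq:P}, $P_2-P_3=(\beta/d)[G'+G/(d^2-1)]$, so
\begin{equation}
K=\epsilon P_1-(P_2-P_3)=\frac\beta d\,(G-G')
\end{equation}
is antisymmetric. Likewise $C=P_0-\xi P_1+t(P_2-P_3)$ is symmetric whenever the real numbers $\xi$ and $t$ satisfy
\begin{equation}
\beta\left[\gamma\xi+\left(d-\frac2d\right)t\right]=d^2-1 .
\label{eq:sym}
\end{equation}

The Hermitian operator $X$ has real coefficients in a product basis of Hermitian operators. Expand both arguments of $(C-zK)^{\otimes n}(X,X)$ in this basis and exchange the two summation indices. This replaces $z$ by $-z$. (An ancilla would spoil this step, because its form $P_0$ is not symmetric.) Hence the real polynomial
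\[
\bigl\langle(C-zK)^{\otimes n}\bigr\rangle=\sum_w(-1)^{j+l}(\xi+\epsilon z)^j(t+z)^k\,e_w
\]
is even in $z$, and so is real at $z=ih$ for real $h$. That is,
\begin{equation}
\sum_w(-1)^{j+l}\phi_{jk}\,e_w=0,\qquad
\phi_{jk}=\frac1h\,\mathrm{Im}\bigl[(\xi+ih\epsilon)^j(t+ih)^k\bigr].
\label{eq:identity}
\end{equation}
At $h=0$ we take the limit, $\phi_{jk}=\epsilon j\xi^{j-1}t^k+k\xi^jt^{k-1}$.

Suppose that $\xi$ and $t$ obey Eq.~\eqref{eq:sym}, and that for some $h$ and some $\nu\geqslant0$,
\begin{equation}
\nu(-1)^{j+l}\phi_{jk}\leqslant1
\label{eq:cond}
\end{equation}
for all words. (For $d=2$ only $l=0$ is needed, since $P_3=0$.) Subtract $\nu$ times Eq.~\eqref{eq:identity} from $J=\sum_we_w$. Every resulting term is nonnegative. Keep only the words with $j=1$ and $k=0$, for which $\phi_{10}=\epsilon$. Equations~\eqref{eq:one} and~\eqref{eq:two} then give
\[
J\geqslant(1+\nu\epsilon)\sum_i\bigl\langle P_1^{(i)}\bigr\rangle
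\geqslant\frac{1+\nu\epsilon}{\JE}\sum_ib_i^2
\geqslant\frac{(1+\nu\epsilon)J^2}{n\JE},
\]
and therefore
\begin{equation}
\frac Jn\leqslant\frac{\JE}{1+\nu\epsilon}=\frac{d^2-1}{(1-\theta)(\gamma+\nu d)} .
\label{eq:lp}
\end{equation}
For $\nu=1$ the right side is $\JO$.

\underline{Any dimension}: Take $\nu=1$ and $h=0$. Let $t_0=\min(1/2,1/\epsilon)$ and $\xi_0=1-\epsilon t_0\in[0,1)$. For $\theta\leqslant\tO$,
\[
\beta\left[\gamma\xi_0+\left(d-\frac2d\right)t_0\right]=\beta\left(\gamma-\frac{2t_0}d\right)
\geqslant(d^2-1)\,\beta\left[\theta+\frac1{d(d+1)}\right]\geqslant d^2-1 .
\]
Multiplying $(\xi_0,t_0)$ by a suitable factor in $(0,1]$ therefore gives a solution of Eq.~\eqref{eq:sym}. Each $\phi_{jk}$ is nonnegative and nondecreasing in $\xi,t\geqslant0$, and Eq.~\eqref{eq:cond} is trivial for $(j,k)=(0,0)$ and $(1,0)$. It remains to show that $\phi_{jk}\leqslant1$ at $(\xi_0,t_0)$ in all other cases.

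For $k\geqslant1$ we use $\epsilon t_0=1-\xi_0$ and $kt_0^{k-1}\leqslant1$ to get
\[
\phi_{jk}\leqslant j(1-\xi_0)\xi_0^{j-1}+\xi_0^j\leqslant1,
\]
the middle expression being a sum of binomial probabilities. For $k=0$ and $j\geqslant2$, either $\xi_0=0$ and $\phi_{j0}=0$, or $t_0=1/2$ and
\[
\phi_{j0}=2j(1-\xi_0)\xi_0^{j-1}\leqslant2(1-1/j)^{j-1}\leqslant1 .
\]
This proves Eq.~\eqref{eq:main2}.

The error distribution is a mixture of a point mass and a uniform distribution, so $H(\theta)\leqslant\ln2+2(1-\theta)\ln d$. Since $\JO<\JE$, Eqs.~\eqref{eq:main1} and~\eqref{eq:main2} give
\begin{equation}
\frac12<\tO<\tH\leqslant\frac12+\frac{\ln2}{2\ln d}.
\end{equation}
Thus $1/2$ is the largest constant below which scheme O is optimal in every dimension.

\underline{Qubits}: For $d=2$ we have $\gamma=1+3\theta$ and $\epsilon=2/\gamma$, and Eq.~\eqref{eq:sym} is solved by
\begin{equation}
\xi=\frac{\gamma}{4\nu_*},\qquad t=\frac1{2\nu_*},\qquad
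\nu_*=\frac{\beta(\gamma^2+2)}{12}=\frac14\left(\frac1{\theta^2}+\frac1\theta+1-3\theta\right).
\label{eq:qubit}
\end{equation}
The quantity $\nu_*$ decreases with $\theta$. It equals $1$ at $\theta=1/\sqrt3$ and $41/45$ at $\theta=3/5$. Appendix~\ref{app:qubit} verifies Eq.~\eqref{eq:cond} with $\nu=1$ for $\theta\leqslant1/\sqrt3$, and with $\nu=\nu_*$ for $1/\sqrt3\leqslant\theta\leqslant3/5$. In the first range Eq.~\eqref{eq:lp} gives $J/n\leqslant\JO$. In the second, the identity $\gamma+2\nu_*=(1+\theta)(1+3\theta^2)/(2\theta^2)$ turns Eq.~\eqref{eq:lp} into
\begin{equation}
\frac Jn\leqslant\frac{6\theta^2}{(1-\theta^2)(1+3\theta^2)}=\JB .
\end{equation}
This proves Eq.~\eqref{eq:main3}. Since $\JB>\JO$ for $\theta>1/\sqrt3$, Fujiwara's two-probe transition~\cite{fujiwara01} is the exact point at which entanglement among any number of qubit probes begins to help.

\section{Optimal measurements}
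\label{sec:meas}

Optimal measurements for schemes O and B are given in Ref.~\cite{frey11}. For the probes of Sec.~\ref{sec:achieve} with no ancilla or a noiseless one, make the square-root measurement and use the estimator
\begin{equation}
\hat\theta=1-\frac{|\hat a|}{n(1-d^{-2})}.
\end{equation}
With the true $a$ in place of $\hat a$, this would be unbiased with variance $1/(n\JE)$. In every case $|\hat\theta-\theta|\leqslant4/3$. Hence
\begin{equation}
\mse[\hat\theta]\leqslant\frac1{n\JE(\theta)}+2p_e ,
\end{equation}
where $p_e$ is exponentially small by Eq.~\eqref{eq:exp}. The state and measurement depend only on the lower bound $\theta'$, and a single block of $n$ probes suffices.

Reference~\cite{frey11} asks whether unentangled measurements can attain $\JE$. They cannot. Suppose each measurement operator $\Pi_y$ is a sum of tensor products of positive operators, with one factor for each probe and one for the ancilla. The reduction map~\cite{horodecki99} $\mathcal R=(d\tau-\id)/(d-1)$ is positive, unital and self-adjoint, and
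\begin{equation}
\Gamma_\theta=\lambda\,\id+(1-\lambda)\mathcal R,\qquad\lambda=\theta+\frac{1-\theta}{d}.
\end{equation}
Let $\mathcal R_U$ apply $\mathcal R$ to the probes in $U$. For each $U$, the numbers $\Tr[\sigma\mathcal R_U(\Pi_y)]$ form a probability distribution in $y$ that does not depend on $\theta$. The outcome can thus be simulated from $n$ independent Bernoulli variables with parameter $\lambda$. Its Fisher information is at most $n(\partial_\theta\lambda)^2/[\lambda(1-\lambda)]=n\JO$. Any gain over scheme O therefore requires an entangled measurement.

\section{Summary}
\label{sec:summary}

We have determined when an ancilla is needed to identify the qudit depolarizing channel with the greatest information per channel use: exactly when $\theta<\tH$. In that range the ancillas must supply a quantum capacity of $H(\theta)-\ln d$ per probe, and any larger amount is enough. Without an ancilla, entanglement among the probes gives no advantage for $\theta\leqslant\tO$. Both thresholds tend to $1/2$ as $d$ grows. For qubits, unentangled probes are optimal exactly for $\theta\leqslant1/\sqrt3$, and Bell pairs are optimal from there to at least $3/5$.

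We have not found the value of $\JM$ for $\tO<\theta<\tH$ when $d\geqslant3$, or for $3/5<\theta<\tH$ when $d=2$. There we know that it is at least $\max(\JO,\JB)$ and is separated from $\JE$ by Eq.~\eqref{eq:conv}. The case of equality in Eq.~\eqref{eq:main4} is open for general $\cN$. Our probes above the threshold come from a random choice, and we have not shown that they can be prepared and measured efficiently.

\appendix

\section{Positivity of $P_2$ and $P_3$}
\label{app:pos}

The forms $G$, $G'$ and $T$ depend only on the traceless parts of their arguments, so let the $A_k$ be traceless. Given vectors $u_k$, put $x_{abc}=\sum_k(A_k)_{ab}(u_k)_c$ and $y_a=\sum_bx_{abb}$, with indices from $1$ to $d$. For $F=dT$, $G$ and $G'$, the sum $\sum_{k,l}\bra{u_k}F(A_k,A_l)\ket{u_l}$ equals, respectively,
\[
\sum_{a,b,c}|x_{abc}|^2,\qquad\sum_a|y_a|^2,\qquad\sum_{a,b,c}\overline{x_{cba}}\,x_{abc}.
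\]
Let $z^\pm_{abc}=x_{abc}\pm x_{cba}$. The sum for $dT\pm G'$ is then $\frac12\sum|z^\pm_{abc}|^2$. Tracelessness gives $\sum_bx_{bba}=0$, so $\sum_bz^\pm_{abb}=y_a$. Also $|z^\pm_{bba}|=|z^\pm_{abb}|$ and $z^-_{aaa}=0$. By the Cauchy-Schwarz inequality,
\begin{equation}
\frac12\sum_{a,b,c}|z^\pm_{abc}|^2\geqslant
\sum_a\Bigl(\sum_{b\neq a}|z^\pm_{abb}|^2+\frac12|z^\pm_{aaa}|^2\Bigr)
\geqslant\frac1{d\pm1}\sum_a|y_a|^2 .
\end{equation}
So $P_2$ and $P_3$ are positive. Traceless $2\times2$ matrices satisfy $AB+BA=\Tr(AB)I$. For $d=2$, then, $G+G'=2T$ and $P_3=0$.

\section{Quantum capacity at the hashing threshold}
\label{app:cap}

For $d=2$, DiVincenzo, Shor and Smolin~\cite{divincenzo98} showed that the capacity is positive when the fidelity $(1+3\theta)/4$ exceeds $0.8095$. The fidelity at $\tH$ is about $0.8107$, so $Q(\Gamma_{\tH})>0$.

For $d\geqslant3$ a single channel use suffices. Put $\theta=\tH$ and $c=d\theta/(1-\theta)$. Both marginals of the optimal $1\to2$ cloner~\cite{werner98} equal $\Gamma_\eta$ with $\eta=(d+2)/(2d+2)$. Apply the cloner to half of a maximally entangled pair. The conditional entropy of the other half given either clone is $H(\eta)-\ln d$, and by weak monotonicity these two conditional entropies have a nonnegative sum. Hence $\tH\geqslant\eta$, that is, $c\geqslant d+2$.

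Now send through $\Gamma_\theta$ half of a state maximally entangled on a $k$-dimensional subspace. The output has $k$ eigenvalues $\theta/k+(1-\theta)/d$ and $d-k$ eigenvalues $(1-\theta)/d$. The joint state has one eigenvalue $\theta+(1-\theta)/(dk)$ and $dk-1$ eigenvalues $(1-\theta)/(dk)$. It follows that $I_c=g(\ln k)$, where
\begin{equation}
g(x)=\theta\bigl[\Phi(ce^x)-\Phi(ce^{-x})\bigr]-x,\qquad\Phi(y)=\left(1+\frac1y\right)\ln(1+y).
\end{equation}
We have $g(0)=0$ and $g(\ln d)=\ln d-H(\tH)=0$. Also
\[
g''(x)=\theta\bigl[\chi(ce^x)-\chi(ce^{-x})\bigr],\qquad\chi(y)=\frac{\ln(1+y)}y-\frac1{1+y}.
\]
With $z=y/(1+y)$,
\[
y^2\chi'(y)=z+z^2+\ln(1-z)=z^2\left(\frac12-\frac z3-\frac{z^2}4-\cdots\right),
\]
so $\chi$ first increases and then strictly decreases. Moreover $\chi(1)=\ln2-\frac12>0.193$ and $\chi(5)=\frac15\ln6-\frac16<0.192$. Therefore $\chi(y')<\chi(y)$ whenever $1\leqslant y<y'$ and $y'\geqslant5$. For $0<x\leqslant\ln d$ this applies to $y=ce^{-x}$ and $y'=ce^x$, because $c\geqslant d+2\geqslant5$. So $g$ is strictly concave on $[0,\ln d]$, and $Q(\Gamma_{\tH})\geqslant g(\ln2)>0$.

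\section{Coefficient bounds for qubits}
\label{app:qubit}

We verify Eq.~\eqref{eq:cond} for $l=0$, with $\xi$ and $t$ given by Eq.~\eqref{eq:qubit}.

For $\theta\leqslant1/\sqrt3$, take $\nu=1$ and $h=0$. Then $\phi_{jk}\geqslant0$, so only even $j=2m$ need be checked. Since $\nu_*\geqslant1$, we have $t\leqslant1/2$, $\epsilon\xi\leqslant1/2$ and $\xi^2\leqslant(1+\sqrt3)^2/16<1/2$. Hence
\begin{equation}
\phi_{2m,k}=2m(\epsilon\xi)\,\xi^{2m-2}t^k+k\,\xi^{2m}t^{k-1}\leqslant(m+k)\,2^{1-m-k}\leqslant1 .
\end{equation}

For $1/\sqrt3\leqslant\theta\leqslant3/5$, take $\nu=\nu_*$ and $h=1/2$. Here $41/45\leqslant\nu\leqslant1$ and $1+\sqrt3\leqslant\gamma\leqslant14/5$. We must show that
\[
\alpha_{jk}=2\nu(-1)^j\,\mathrm{Im}\bigl[(\xi+i/\gamma)^j(t+i/2)^k\bigr]\leqslant1 .
\]
For $j+k\leqslant2$ we have $\alpha_{00}=0$, $\alpha_{01}=\nu$ and $\alpha_{20}=\alpha_{02}=1$, while $\alpha_{10}$ and $\alpha_{11}$ are negative. For $j+k=3$, using $t\geqslant1/2$,
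\begin{align*}
\alpha_{30}&=2\nu\left(\frac1{\gamma^3}-\frac{3\xi^2}\gamma\right)\leqslant\frac2{\gamma^3}<1,&
\alpha_{12}&=-2\nu\left(\xi t+\frac{t^2-1/4}\gamma\right)<0,\\
\alpha_{03}&=\frac3{4\nu}-\frac\nu4<1,&
\alpha_{21}&=\frac{\gamma^2+8}{16\nu}-\frac\nu{\gamma^2}<0.98 .
\end{align*}
The last bound is obtained at $\gamma=14/5$ and $\nu=41/45$, since $\alpha_{21}$ increases with $\gamma$ and decreases with $\nu$.

For $j+k\geqslant4$, let $\zeta=\max(\xi^2+\gamma^{-2},\,t^2+1/4)$. We have $t^2+1/4<0.56$ and
\[
\sqrt\nu\,(\xi^2+\gamma^{-2})\leqslant0.49\,(45/41)^{3/2}+(1+\sqrt3)^{-2}<0.564+0.134<0.7 .
\]
Thus $\sqrt\nu\,\zeta<0.7$, and in particular $\zeta<1$. Therefore $|\alpha_{jk}|\leqslant2\nu\zeta^{(j+k)/2}\leqslant2\nu\zeta^2<0.98$, which completes the verification.

\end{document}
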